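\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{Best constants in the multiplicative transference theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\vol}{vol}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\be}{\boldsymbol{\varepsilon}}
\newcommand{\tr}[1]{{#1}^\intercal}

\begin{document}

\maketitle

\begin{abstract}
German's multiplicative transference theorem for an $n\times m$ matrix involves a constant of order $(m+n)^{-1/2}$. We show that this loss can be removed in all dimensions, and even turned into a gain exponential in $m$ and in $n$. For $m=1$ the gain is $2^{(n-1)(n-2)/(2n)}$, and this number is best possible for every $n$. For $m+n=3$, the case of the Littlewood conjecture, we find all the admissible constants in both directions.
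\end{abstract}

\section{History and objectives}

Let $\Theta$ be a real $n\times m$ matrix, and let $d=m+n$. It defines two systems of linear equations,
\[ \Theta\vec x=\vec y\qquad\text{and}\qquad\tr\Theta\vec y=\vec x,\qquad\vec x\in\R^m,\ \vec y\in\R^n. \]
A transference theorem turns an approximate integer solution of the first system into an approximate integer solution of the second. In the multiplicative theory a vector $\vec z\in\R^k$ is measured by the geometric means
\[ \Pi(\vec z)=\prod_{i=1}^k|z_i|^{1/k},\qquad\Pi'(\vec z)=\prod_{i=1}^k\max(1,|z_i|)^{1/k}. \]
So the question is for which $X,U,Y,V$ the solubility of
\begin{equation} \label{eq:primal}
  \Pi'(\vec x)\leq X,\qquad\Pi(\Theta\vec x-\vec y)\leq U,\qquad\vec x\in\Z^m\setminus\{\vec 0\},\ \vec y\in\Z^n,
\end{equation}
implies that of
\begin{equation} \label{eq:dual}
  \Pi'(\vec y)\leq Y,\qquad\Pi(\tr\Theta\vec y-\vec x)\leq V,\qquad\vec y\in\Z^n\setminus\{\vec 0\},\ \vec x\in\Z^m.
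\end{equation}

Early results of this kind are due to Cassels and Swinnerton-Dyer \cite{csd}, for $d=3$, and to Schmidt and Wang \cite{sw}. A counterpart of Mahler's transference theorem \cite{mahler39}, valid for all matrices, was found by German \cite{german}. It involves the normalized volume of the diagonal section of the cube,
\begin{equation} \label{eq:Delta}
  \Delta_d=\vol\Big\{\vec u\in[-\tfrac12,\tfrac12]^{d-1}\ \Big|\ |u_1+\ldots+u_{d-1}|\leq\tfrac12\Big\}.
\end{equation}
This quantity does not increase with $d$ (see \cite{german}), and the theorems of Vaaler \cite{vaaler} and Ball \cite{ball} give $\sqrt{1/d}\leq\Delta_d\leq\sqrt{2/d}$.

\begin{theorem}[German] \label{t:german}
  Let $W=\Delta_dV^mY^n$, $X=W/V$, $U=W/Y$, and suppose that $0<U<1\leq X$. If \eqref{eq:primal} is soluble, then \eqref{eq:dual} has a solution with $|\tr\Theta\vec y-\vec x|_\infty\leq W$.
\end{theorem}

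In \cite{german} the relations between the parameters are written in the equivalent form
\begin{equation} \label{eq:solved}
  Y=\Delta_d^{-\frac1{d-1}}\big(X^mU^{1-m}\big)^{\frac1{d-1}},\qquad
  V=\Delta_d^{-\frac1{d-1}}\big(X^{1-n}U^n\big)^{\frac1{d-1}}.
\end{equation}
A version with a shorter proof, and with the factor $(m+1)^{1/(2m)}\geq\Delta_d^{-1/(d-1)}$, appeared in \cite{german23}; see also the survey \cite{survey}. As far as we know, the constant in Theorem \ref{t:german} has not been improved.

Both proofs fill the region \eqref{eq:dual} with boxes and apply Mahler's theorem to one of them, so they inherit the constant of the sup-norm problem. Our objective is to find the constants proper to the multiplicative problem. They turn out to grow exponentially with the dimension, whereas $\Delta_d$ tends to zero.

\section{Statement of the main theorem}

Set
\[ \gamma_n=2^{\frac{(n-1)(n-2)}{2n}}. \]
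Then $\gamma_1=\gamma_2=1$, and $\gamma_n\sim2^{(n-3)/2}$ as $n\to\infty$.

\begin{theorem} \label{t:main}
  Let $Y\geq1$, $V>0$, and let
  \[ W=CV^mY^n,\qquad X=W/V,\qquad U=\gamma_nW/Y, \]
  where the constants $C$ and $h$ are chosen in any of the following ways:

  \textup{(i)} $C=1$, $h=2-1/m$;

  \textup{(ii)} $C=\Delta_{m+1}$, $h=1$;

  \textup{(iii)} $C=4^{m-2}m^{-5/2}$, $h=4$, provided that $m\geq3$ and $W<1/4$.

  \noindent
  If \eqref{eq:primal} is soluble, then \eqref{eq:dual} has a solution with
  \begin{equation} \label{eq:sup}
    |\tr\Theta\vec y-\vec x|_\infty\leq hW.
  \end{equation}
\end{theorem}

Since $\Delta_{m+1}\geq\Delta_d$, case (ii) contains Theorem \ref{t:german}. It gives the same three inequalities, while the product of the $n$ forms in \eqref{eq:primal} may be $2^{(n-1)(n-2)/2}$ times larger. Cases (i) and (iii) weaken the hypothesis further, at the cost of a bounded factor in \eqref{eq:sup}.

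To describe how sharp Theorem \ref{t:main} is, we let the two constants in the hypothesis vary independently.

\begin{definition}
  A pair $(A,B)$ of positive numbers is \emph{admissible} for $m,n$ if, for all $\Theta$, all $Y\geq1$ and all $V>0$, the solubility of \eqref{eq:primal} with
  \[ X=AV^{m-1}Y^n,\qquad U=BV^mY^{n-1} \]
  implies that of \eqref{eq:dual}.
\end{definition}

Theorem \ref{t:german} corresponds to the pair $(\Delta_d,\Delta_d)$. By Theorem \ref{t:main} the pair $(1,\gamma_n)$ is always admissible.

\begin{theorem} \label{t:exact}
  \textup{(a)} If $m\leq2$ and $n$ is arbitrary, no pair with $A>1$ is admissible.

  \textup{(b)} If $m=1$ and $n$ is arbitrary, a pair with $A>1/2$ is admissible if and only if $A\leq1$ and $B\leq\gamma_n$.

  \textup{(c)} If $m=1$, $n=2$, a pair is admissible if and only if $A\leq1$ and $B\leq1$.

  \textup{(d)} If $m=2$, $n=1$, a pair is admissible if and only if $A\leq1$ and $B\leq\sqrt5$.
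\end{theorem}

\begin{theorem} \label{t:fields}
  Let $D$ be the discriminant of a totally real number field of degree $m\geq2$, and let $C>\sqrt D$. Then, whatever $n$ and $h$ are, the implication in Theorem \ref{t:main} has counterexamples with arbitrarily small $W$.
\end{theorem}

Martinet \cite{martinet} constructed totally real fields of arbitrarily large degree $m$ with $D^{1/m}<1059$. For these $m$ the best value of $C$ for small $W$ lies between $4^{m-2}m^{-5/2}$ and $33^m$. Thus the exponential growth in case (iii) cannot be replaced by a faster one.

\section{Corollaries}

First, the factor $\Delta_d^{-1/(d-1)}$ can be deleted from \eqref{eq:solved}.

\begin{corollary} \label{cor:one}
  Let $0<U<1\leq X$. If $\Pi'(\vec x)\leq X$ and $\Pi(\Theta\vec x-\vec y)\leq\gamma_nU$ for some $\vec x\in\Z^m\setminus\{\vec 0\}$, $\vec y\in\Z^n$, then \eqref{eq:dual} is soluble with
  \[ Y=\big(X^mU^{1-m}\big)^{\frac1{d-1}},\qquad V=\big(X^{1-n}U^n\big)^{\frac1{d-1}}. \]
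\end{corollary}

\begin{proof}
  Here $Y\geq1$ and $V^mY^n=XV=UY$, so case (i) of Theorem \ref{t:main} applies.
\end{proof}

For $m=1$, Theorems \ref{t:main} and \ref{t:exact}(b) read as follows, where $\|\cdot\|$ is the distance to $\Z$.

\begin{corollary}
  Suppose that $\|q\theta_1\|\cdots\|q\theta_n\|\leq U^n$, where $U>0$ and $q$ is an integer, $1\leq q\leq Q$. Then there is a non-zero $\vec y\in\Z^n$ with
  \[ \prod_{i=1}^n\max(1,|y_i|)\leq Q,\qquad\|y_1\theta_1+\ldots+y_n\theta_n\|\leq2^{-\frac{(n-1)(n-2)}{2n}}\,U\,Q^{\frac1n-1}. \]
  For no $n$ can the constant be decreased.
\end{corollary}

Let $\mu(\Theta)$ be the infimum of $\Pi'(\vec x)^m\Pi(\Theta\vec x-\vec y)^n$ over integer $\vec x\neq\vec 0$ and $\vec y$. The next inequality was obtained in \cite{german} with the constant $\Delta_d^{-d}$, which is at least $(d/2)^{d/2}$.

\begin{corollary}
  $\mu(\tr\Theta)^{d-1}\leq2^{-(n-1)(n-2)/2}\mu(\Theta)$.
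\end{corollary}

\begin{proof}
  Clearly $\mu(\Theta)<1$. Take $\mu\in(\mu(\Theta),1)$ and a pair $\vec x,\vec y$ at which the product is less than $\mu$. Apply Corollary \ref{cor:one} with $X=\Pi'(\vec x)$ and $X^m(\gamma_nU)^n=\mu$. It remains to note that $(V^mY^n)^{d-1}=X^mU^n=\gamma_n^{-n}\mu$.
\end{proof}

\section{Three convex bodies}

As in \cite{german}, we look for a solution of \eqref{eq:dual} with the help of sections orthogonal to the given solution of \eqref{eq:primal}. However, we treat the $m$ linear forms and the $n$ integer variables separately. This section deals with the forms, and the next two deal with the variables.

The body for case (i) is built from a prism over the Voronoi cell of the root lattice $A_{l-1}$. In case (iii) we compare many points at once. For products of linear forms this device goes back to Blichfeldt and Rogers (see \cite{rogers}), and the estimate of the Vandermonde determinant is the classical one of Fekete \cite{fekete}.

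\begin{lemma} \label{l:bodies}
  Let $1\leq l\leq m$. In each case of Theorem \ref{t:main} there are a compact convex $\vec 0$-symmetric body $S\subset\R^m$ and an integer $\nu\geq2$ such that:

  \textup{(S1)} the part of $S$ where $|z_1+\ldots+z_l|\leq1/2$ has volume at least $(\nu-1)C$;

  \textup{(S2)} among any $\nu$ points of $S$ there are two whose difference $\vec z$ satisfies $\Pi(\vec z)\leq1$;

  \textup{(S3)} each $\vec z\in2S$ satisfies $|\vec z|_\infty\leq h$, and in cases \textup{(i)}, \textup{(ii)} each non-zero $\vec z\in2S$ has a coordinate with $0<|z_j|\leq1$.
\end{lemma}

\begin{proof}
  (i) Take $\nu=2$ and $S=P\times[-\frac12,\frac12]^{m-l}$, where
  \[ P=\Big\{\vec z\in\R^l\ \Big|\ |z_1+\ldots+z_l|\leq\tfrac12,\ \ |z_i-z_j|\leq1\text{ for all }i,j\Big\}. \]
  Consider the part of $P$ where $z_i$ is the least coordinate. It is a unit cube in the coordinates $z_j-z_i$ ($j\neq i$) and $z_1+\ldots+z_l$, whose determinant is $\pm l$. Hence $\vol P=1$, which gives (S1).

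  Let $\vec z\in2P$. Then $l|z_i|\leq|\sum_jz_j|+\sum_j|z_i-z_j|\leq2l-1$, so $|\vec z|_\infty\leq2-1/m$. Now (S2) and (S3) will follow if we show that the product of the non-zero $|z_j|$ is at most $1$. This is clear if the non-zero coordinates have the same sign. Otherwise, let there be $p$ positive coordinates with mean $\alpha$ and $r$ negative ones with mean $-\beta$. The product is at most $\alpha^p\beta^r$, and
  \[ \alpha+\beta\leq2,\qquad|p\alpha-r\beta|\leq1. \]
  If $\alpha,\beta\leq1$, we are done. If, say, $\alpha>1$, then $\beta<1$ and $p<p\alpha\leq1+r\beta<1+r$. So $p\leq r$, and $\alpha^p\beta^r\leq(\alpha\beta)^p\leq1$.

  (ii) Take $\nu=2$ and $S=[-\frac12,\frac12]^m$. The volume in (S1) equals $\Delta_{l+1}\geq\Delta_{m+1}$, and the rest is obvious.

  (iii) Take $\nu=m$ and $S=[-\frac b2,\frac b2]^m$, where $b^{m-1}=4^{m-2}/m$. Then $1\leq b<4$, which gives (S3). The density of $u_1+\ldots+u_l$ on $[-\frac12,\frac12]^l$ is even and unimodal. So the volume in (S1) is at least
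  \[ b^{m-1}\Delta_{l+1}\geq\frac{4^{m-2}}{m\sqrt{m+1}}\geq(m-1)\,4^{m-2}m^{-5/2}. \]
  For $i\geq1$ the monic Chebyshev polynomial of degree $i$ for $[-\frac b2,\frac b2]$ is bounded on this segment by $2(b/4)^i$. Write the Vandermonde determinant of points $t_1,\ldots,t_m$ of the segment in terms of these polynomials. Hadamard's inequality gives
  \[ \prod_{i<j}|t_i-t_j|\leq m^{m/2}\,2^{m-1}(b/4)^{m(m-1)/2}=\tfrac12. \]
  Applying this to each coordinate, we get $\prod_{i<j}\Pi(\vec z_i-\vec z_j)\leq\frac12$ for any $\vec z_1,\ldots,\vec z_m\in S$. This implies (S2).
\end{proof}

\section{Windows}

\begin{definition}
  A \emph{window} is an even function $\phi:\R\to[0,\infty)$ which does not increase on $[0,\infty)$, vanishes outside $[-\frac12,\frac12]$ and has integral $1$.
\end{definition}

A window agrees almost everywhere with an average of the uniform densities on the segments $[-v,v]$, $0<v\leq\frac12$, taken with respect to a probability measure.

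\begin{lemma} \label{l:window}
  Let $f\geq0$ be a bounded measurable function which vanishes outside $[t_0,t_0+L]$ and is symmetric about the midpoint of this segment. Let $M=\int f\geq1$. Suppose that for some window $\phi$ the convolution $F=\phi*f$ is everywhere less than $1$.

  \textup{(i)} If $f$ is unimodal, then its integral over the central segment of length $1$ is less than $1$, and $L>M$.

  \textup{(ii)} If $f$ does not decrease on $(-\infty,t_0+1)$, then $L\geq M$.
\end{lemma}

\begin{proof}
  We may take $t_0=0$.

  (i) The mean of $f$ over $[L/2-v,L/2+v]$ does not increase with $v$. So the integral in question is at most $F(L/2)<1$, and it is at least $M/\max(1,L)$.

  (ii) Since $M>0$, the assumption forces $L\geq1$. The function $G(t)=\int_{-\infty}^tf$ is convex on $[0,1]$, and $G(0)=0$. Thus for $\alpha=\frac12-v$, $\beta=\frac12+v$, where $0<v\leq\frac12$, we have $\beta G(\alpha)\leq\alpha G(\beta)$. Therefore
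  \[ \int_\alpha^\beta G\leq v\big(G(\alpha)+G(\beta)\big)\leq\frac{G(\beta)-G(\alpha)}2=\frac12\int_\alpha^\beta f. \]
  Dividing by $2v$ and averaging over $v$, we obtain
  \[ \int_{-\infty}^{1/2}F=(\phi*G)(\tfrac12)\leq\tfrac12F(\tfrac12)\leq\tfrac12. \]
  By symmetry the same bound holds for the integral over $[L-\frac12,\infty)$. Hence $M=\int F\leq\frac12+(L-1)+\frac12=L$.
\end{proof}

\section{A product inequality}

Put $H(\vec y)=\prod_i\max(1,|y_i|)$. Given $N\geq1$, we call a set $T\subset\R^n$ \emph{small} if every integer vector $\vec y\in T-T$ satisfies $H(\vec y)\leq N$. For $k<n$ we identify $\R^k$ with the span of the first $k$ coordinate axes. The factor $\gamma_n$ comes from the following statement.

\begin{lemma} \label{l:product}
  Let $N\geq1$, let $\vec a\in\R^n$ with $0\leq a_1\leq\ldots\leq a_n$, and let $\phi$ be a window. Suppose that
  \begin{equation} \label{eq:sparse}
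    \sum_{\vec y\in T}\phi\big(\langle\vec a,\vec y\rangle-s\big)\leq N
  \end{equation}
  for each small $T\subset\Z^n$ and each $s\in\R$. Then $Na_1\cdots a_n\geq2^{(n-1)(n-2)/2}$.
\end{lemma}

Our model is the theory of integer sets with distinct subset sums. There the sum of the $k$ least elements is at least $2^k-1$, and this allows one to compare the set with the powers of two (see Frenkel \cite{frenkel}). We shall distribute the factor $N$ among the first few $a_i$ and compare the result with the sequence $1,1,2,4,8,\ldots$

\begin{proof}
  \emph{Step 1. Continuous test sets.} We have $a_1>0$, since otherwise the set $\{0,1,\ldots,\lfloor N\rfloor\}\subset\Z$ violates \eqref{eq:sparse} at $s=0$, as $\phi(0)\geq1$. A slight increase of $N$ does not change the family of small sets, and it suffices to prove the conclusion for all slightly larger $N$. So we may assume that \eqref{eq:sparse} holds with $\vartheta N$ on the right, for some $\vartheta<1$.

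  Let $T\subset\R^r\times\Z^{n-r}$, $r\geq1$, be a small compact set, with the product of the Lebesgue and counting measures. Divide this measure by $N$, and let $f_T$ be the density of its image under $\vec y\mapsto\langle\vec a,\vec y\rangle$. Apply \eqref{eq:sparse} to the sets $(T-\vec u)\cap\Z^n$, with $s-\langle\vec a,\vec u\rangle$ in place of $s$, and integrate over $\vec u\in[0,1)^r$. This gives $\phi*f_T<1$, as required in Lemma \ref{l:window}.

  Suppose that such a set $T$ lies in $\R^p$, that $\int f_T\geq2^{p-1}$, and that $f_T$ satisfies the assumptions of Lemma \ref{l:window}(ii) with a segment of length $L$. The set $T\times\{0,1\}^{k-p}$ is also small. Its density is a sum of $2^{k-p}$ translates of $f_T$ to the right, so it satisfies the same assumptions with the same $t_0$ and with the length $L+a_{p+1}+\ldots+a_k$. Hence
  \begin{equation} \label{eq:doubling}
    L+a_{p+1}+\ldots+a_k\geq2^{k-1},\qquad p\leq k\leq n.
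  \end{equation}

  \emph{Step 2. A cross-polytope.} Set
  \[ \sigma_j=(Na_1\cdots a_j)^{1/j},\qquad\tau_1=4,\quad\tau_2=3,\quad\tau_j=16/5\ \ (j\geq3). \]
  Let $r$ be the least index $j<n$ with $\sigma_j<\tau_ja_{j+1}$, and let $r=n$ if there is none. Write $\sigma=\sigma_r$. Put $R=r$ if $r\neq3$, and $R=24^{1/3}<3$ if $r=3$. Consider
  \[ T_0=\Big\{\vec y\in\R^r\ \Big|\ a_1|y_1|+\ldots+a_r|y_r|\leq R\sigma/2\Big\}. \]

  We claim that $T_0$ is small. Let $\rho=\sigma/a_r$. If an integer vector $\vec y\in2T_0$ has exactly $j\geq1$ non-zero coordinates, the inequality of arithmetic and geometric means gives
  \[ H(\vec y)\leq\frac{(R\sigma/j)^j}{a_1\cdots a_j}\leq N(R/j)^j\rho^{\,j-r}. \]
  For $j=r$ this is at most $N$. Let $j<r$. By the choice of $r$ we have $\rho^r=(\sigma_{r-1}/a_r)^{r-1}\geq\tau_{r-1}^{r-1}$. If $r=3$, then $\rho\geq9^{1/3}$, whence $(R/2)^2\leq\rho$ and $R\leq\rho^2$. If $r\neq3$, then $\tau_{r-1}\geq(\frac r{r-1})^r$, whence $\rho\geq(\frac r{r-1})^{r-1}\geq(1+\frac1j)^j$. By Bernoulli's inequality, $(r/j)^j\leq(1+\frac1j)^{j(r-j)}\leq\rho^{\,r-j}$. This proves the claim.

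  The function $f_{T_0}$ is supported on a segment of length $R\sigma$ and has integral $R^r/r!\geq2^{r-1}$. It is even, and it is unimodal by the Brunn--Minkowski inequality. So Lemma \ref{l:window}(i) yields
  \begin{equation} \label{eq:sigma}
    R\sigma>2^{r-1},\qquad\text{and in particular}\quad\sigma>1.
  \end{equation}
  For $r=1$ and $r=2$ this function equals $1/\sigma$ on its support. Together with \eqref{eq:sigma} and unimodality, this shows that for every $r$ it does not decrease on the first unit segment of its support. Thus \eqref{eq:doubling} gives
  \begin{equation} \label{eq:sums}
    r\sigma+a_{r+1}+\ldots+a_k\geq2^{k-1},\qquad r\leq k\leq n.
  \end{equation}

  We shall need two more facts, in which $r<n$:
  \begin{align}
    r=1,\ \ a_2<1\quad&\Longrightarrow\quad\sigma>2, \label{eq:fact1} \\
    r=2,\ \ a_3\leq\sigma\quad&\Longrightarrow\quad\sigma>2. \label{eq:fact2}
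  \end{align}
  In both cases the density of $T_0\times\{0,1\}$ equals $2/\sigma$ on a central segment of length $r\sigma-a_{r+1}>\sigma-1$, and equals $1/\sigma$ on the rest of its support. Lemma \ref{l:window}(i) gives $1+\min(1,r\sigma-a_{r+1})<\sigma$. So the minimum is $1$, and $\sigma>2$.

  \emph{Step 3. A new sequence.} Call the case $r=1<n$, $\sigma>2a_2$ \emph{exceptional}. Define
  \[ (c_1,\ldots,c_n)=
     \begin{cases}
       (\sigma/2,\,2a_2,\,a_3,\ldots,a_n) & \text{in the exceptional case}, \\
       (\sigma,\ldots,\sigma,\,a_{r+1},\ldots,a_n) & \text{otherwise},
     \end{cases} \]
  and put $p=2$ in the exceptional case and $p=r$ otherwise. Then $c_1\cdots c_n=Na_1\cdots a_n$. We claim that
  \begin{equation} \label{eq:partial}
    s_i:=c_1+\ldots+c_i\geq2^{i-1},\qquad p\leq i\leq n.
  \end{equation}
  By \eqref{eq:sums} only the exceptional case needs a proof. In that case $2a_2<\sigma<4a_2$. So $N=\sigma/a_1>2$, and $\sigma>2$ in view of \eqref{eq:fact1}. The set
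  \[ T_1=\big([-\tfrac N2,\tfrac N2]\times\{0\}\big)\cup\big([-\tfrac N4,\tfrac N4]\times\{-1,1\}\big) \]
  is small, and $\int f_{T_1}=2$. The function $\sigma f_{T_1}$ is even and is the sum of the indicators of three segments, each longer than $1$. They lie in a segment of length $\sigma/2+2a_2$ centred at $0$. Hence \eqref{eq:doubling} applies and gives \eqref{eq:partial}.

  Let $c=c_p$, and let $k\geq p$ be the largest index with $c_k\leq c$. Then
  \[ c_1,\ldots,c_k\leq c<c_{k+1}\leq\ldots\leq c_n. \]
  By the choice of $r$ and the definition of the exceptional case, each of $c_1,\ldots,c_k$ is at least $c/2$ if $r=1$, at least $c/3$ if $r=2$, and at least $5c/16$ for every $r$.

  \emph{Step 4. The first $k$ terms.} Put $e_1=1$ and $e_i=2^{i-2}$ for $i\geq2$. Then $e_1+\ldots+e_i=2^{i-1}$ and $e_1\cdots e_i=2^{(i-1)(i-2)/2}$. We show that
  \begin{equation} \label{eq:block}
    \ln\frac{c_1\cdots c_k}{e_1\cdots e_k}\geq\frac{s_k-2^{k-1}}u
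  \end{equation}
  for some $u>0$, with $u\leq c_{k+1}$ if $k<n$. We repeatedly use the inequality $\ln t\geq1-1/t$.

  If the numbers $c_1,\ldots,c_k$ can be reordered so that $c_i\geq e_i$, then \eqref{eq:block} holds term by term with $u=c$. This covers $k\leq2$, because then $c_1,\ldots,c_k\geq1$ by \eqref{eq:sigma} and \eqref{eq:fact1}.

  Let $k=3$ and $r=2$. The three numbers are $c,c,a_3$, where $c>2$ by \eqref{eq:fact2}, and $a_3\geq c/3>2/3$. If $a_3\geq1$, the previous remark applies. If $a_3<1$, take $u=\max(c,7/3)$. This choice is allowed, since for $n>3$ we have $3c_4>2c+c_4\geq8-a_3>7$ by \eqref{eq:partial}. The function $\ln t-t/u$ increases on $(0,u]$, so it suffices to check \eqref{eq:block} for the numbers $2,2,2/3$ and the same $u$. It then reads $\ln(4/3)\geq2/(3u)$, which is true because $\ln(4/3)>2/7$.

  In all the other cases we prove that
  \begin{equation} \label{eq:means}
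    \frac{s_k/k}{(c_1\cdots c_k)^{1/k}}\leq\frac{2^{k-1}/k}{(e_1\cdots e_k)^{1/k}}=\frac1k\,2^{\frac{k+1}2-\frac1k}.
  \end{equation}
  Let $k=3$, $r\neq2$. Then $c_1,c_2,c_3\in[c/2,c]$, and \eqref{eq:means} states that $s_3^3/(c_1c_2c_3)\leq32$. The left-hand side is convex in the variables $\ln c_i$, and its values at the vertices of the cube are $27$, $32$ and $125/4$.

  Let $k\geq4$. Then the right-hand side of \eqref{eq:means} increases with $k$, so it is at least $2^{1/4}$. Hoeffding's lemma \cite{hoeffding} states that $\ln\mathbb Ee^Z-\mathbb EZ\leq\lambda^2/8$ for a random variable $Z$ with values in a segment of length $\lambda$. So the logarithm of the left-hand side of \eqref{eq:means} is at most
  \[ \tfrac18\ln^2(16/5)<0.17<\tfrac14\ln2. \]
  Thus \eqref{eq:means} holds. Together with \eqref{eq:partial} and $s_k\leq kc$, it gives \eqref{eq:block} with $u=c$:
  \[ \ln\frac{c_1\cdots c_k}{e_1\cdots e_k}\geq k\ln\frac{s_k}{2^{k-1}}\geq\frac k{s_k}(s_k-2^{k-1})\geq\frac{s_k-2^{k-1}}c. \]

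  \emph{Step 5. Summation by parts.} Put $u_k=u$ and $u_i=c_i$ for $i>k$. These numbers do not decrease, so \eqref{eq:block} and \eqref{eq:partial} yield
  \begin{align*}
    \ln\frac{c_1\cdots c_n}{e_1\cdots e_n}
    &\geq\frac{s_k-2^{k-1}}{u_k}+\sum_{i=k+1}^n\frac{c_i-e_i}{u_i} \\
    &=\sum_{i=k}^{n-1}(s_i-2^{i-1})\Big(\frac1{u_i}-\frac1{u_{i+1}}\Big)+\frac{s_n-2^{n-1}}{u_n}\geq0. \qedhere
  \end{align*}
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Put $N=Y^n$. Suppose first that $W\geq1$. Then we are in case (i) or (ii), so $C\leq1$ and $V^mN\geq1$. If $V\geq1/2$, take $\vec y=(1,0,\ldots,0)$ and the nearest $\vec x$. If $V<1/2$, Minkowski's linear forms theorem gives $\vec y=(y_1,0,\ldots,0)$ and $\vec x$ with $0<|y_1|\leq N$ and $|\tr\Theta\vec y-\vec x|_\infty\leq V$. Either way \eqref{eq:dual} and \eqref{eq:sup} hold. From now on $W<1$.

Let $\vec x,\vec y_0$ be a solution of \eqref{eq:primal}, and let $\be=\Theta\vec x-\vec y_0$. We may assume that
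\begin{equation} \label{eq:strict}
  \Pi(\be)<\gamma_nW/Y.
\end{equation}
Indeed, this becomes true after an arbitrarily small increase of $V$, which preserves the other assumptions. We can then pass to the limit, as \eqref{eq:dual} and \eqref{eq:sup} leave only finitely many candidates.

After permuting rows and columns of $\Theta$ and changing their signs, we may also assume that $0\leq\e_1\leq\ldots\leq\e_n$, that $x_1,\ldots,x_l>0$, and that $x_j=0$ for $j>l$. Define $w\in(0,1]$ by $w^lX^m=x_1\cdots x_l$. Put $\lambda_j=x_j/w$ for $j\leq l$, and $\lambda_j=1$ for $j>l$. Then $\lambda_j\geq1$ and $\lambda_1\cdots\lambda_m=X^m$.

Take $S$ and $\nu$ from Lemma \ref{l:bodies}. Let $K$ be the image of $S$ under the map $\vec z\mapsto\bxi$, $\xi_j=Wz_j/\lambda_j$. This map has determinant $V^m$, and
\begin{equation} \label{eq:scaling}
  \Pi(\bxi)=V\,\Pi(\vec z),\qquad|\xi_j|\leq W|z_j|,\qquad\langle\vec x,\bxi\rangle=wW(z_1+\ldots+z_l).
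\end{equation}
By (S3) and the bound on $W$, the body $2K$ contains no non-zero integer point.

On the hyperplanes orthogonal to $\vec x$, let $\omega$ be the $(m-1)$-dimensional volume divided by the Euclidean length of $\vec x$. (For $m=1$ the volume is the counting measure.) Then $d\bxi=d\omega\,dt$, where $t=\langle\vec x,\bxi\rangle$. The fibres of the homomorphism $\R^m/\Z^m\to\R/\Z$ induced by $\langle\vec x,\cdot\,\rangle$ are translates of each other, so each of them has $\omega$-measure $1$. Set
\[ K_t=\big\{\bxi\in K\ \big|\ \langle\vec x,\bxi\rangle=Wt\big\},\qquad\psi(t)=\omega(K_t). \]
The function $\psi$ is even and, by the Brunn--Minkowski inequality, does not increase for $t\geq0$. By (S1), \eqref{eq:scaling} and $w\leq1$,
\[ \int_{-1/2}^{1/2}\psi\geq\frac{V^m(\nu-1)C}W=\frac{\nu-1}N. \]
Hence there is a window $\phi\leq N\psi/(\nu-1)$.

Put $\vec a=\be/W$. By \eqref{eq:strict} we have $Na_1\cdots a_n<2^{(n-1)(n-2)/2}$. So Lemma \ref{l:product} provides a small set $T\subset\Z^n$ and a number $s$ such that
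\begin{equation} \label{eq:excess}
  \sum_{\vec y\in T}\psi\big(\langle\vec a,\vec y\rangle-s\big)>\nu-1.
\end{equation}
For $\vec y\in T$ and $\bxi\in K_{\langle\vec a,\vec y\rangle-s}$ we have
\[ \langle\vec x,\tr\Theta\vec y-\bxi\rangle=\langle\vec y_0+\be,\vec y\rangle-\langle\be,\vec y\rangle+Ws\equiv Ws\pmod1. \]
Thus all the sets $\tr\Theta\vec y-K_{\langle\vec a,\vec y\rangle-s}$, $\vec y\in T$, project into one fibre. Each of them projects injectively, since $2K\cap\Z^m=\{\vec 0\}$. By \eqref{eq:excess} some point of the fibre is covered $\nu$ times. In other words, there are distinct $\vec y_1,\ldots,\vec y_\nu\in T$ and points $\bxi_1,\ldots,\bxi_\nu\in K$ such that all the $\tr\Theta\vec y_i-\bxi_i$ are congruent modulo $\Z^m$.

By (S2) and \eqref{eq:scaling} we have $\Pi(\bxi_i-\bxi_j)\leq V$ for some $i\neq j$. Put $\vec y'=\vec y_i-\vec y_j\neq\vec 0$. Then $\tr\Theta\vec y'-\vec x'=\bxi_i-\bxi_j$ for some $\vec x'\in\Z^m$, and $\Pi'(\vec y')\leq Y$ because $T$ is small. So $\vec x',\vec y'$ is a solution of \eqref{eq:dual}. It satisfies \eqref{eq:sup} by (S3) and \eqref{eq:scaling}. \qed

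\section{One linear form in two variables} \label{sec:two}

Here we prove that $(1,\sqrt5)$ is admissible for $m=2$, $n=1$. For $D=\sqrt5$ the following lemma is classical (see Mahler \cite{mahler44}). We need it for all smaller $D$ too, so we include a proof.

\begin{lemma} \label{l:plane}
  A lattice in $\R^2$ of determinant $D\leq\sqrt5$ has a non-zero point with $|z_1z_2|\leq1$ and $|z_1+z_2|\leq D$.
\end{lemma}

\begin{proof}
  By Minkowski's theorem there is a primitive lattice point $\vec p$ with $|p_1+p_2|\leq D$ and $|p_1-p_2|\leq2$. Put $a=p_1p_2$. Then $a\geq-1$, so we are done unless $a>1$. In that case we may assume that $p_1\geq p_2>0$, and we have $4a\leq D^2$. Set
  \[ \alpha=\frac{\sqrt{D^2-4a}}{2a}<\frac12,\qquad\beta=\frac{\sqrt{D^2+4a}}{2a}. \]
  Since $a(1+2\alpha)\leq a+\sqrt{5-4a}\leq2=a(\beta^2-\alpha^2)$, we have $\beta\geq1+\alpha$.

  The point $\vec z=t\vec p+\frac D{2a}(p_1,-p_2)$ belongs to the lattice for all $t$ in some class $t_0+\Z$, where we take $-\alpha\leq t_0<1-\alpha$. It satisfies $|z_1z_2|\leq1$ exactly when $\alpha\leq|t|\leq\beta$. Moreover,
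  \[ z_1+z_2=(p_1+p_2)(t+\eta),\qquad\eta=\frac D{2a}\sqrt{1-\frac{4a}{(p_1+p_2)^2}}\in[0,\alpha]. \]
  So it suffices to find $t\in t_0+\Z$ with $\alpha\leq|t|\leq\beta$ and $|t+\eta|\leq1$. If $t_0\geq\alpha$, take $t=t_0$. Otherwise $|t_0|\leq\alpha$ and $|t_0+\eta|<1$. Then both numbers $t_0\pm1$ satisfy the first condition, and one of them satisfies the second.
\end{proof}

Now let $\Theta=(\theta_1,\theta_2)$, $\vec x\neq\vec 0$, $\e=\Theta\vec x-y$, and suppose that
\[ \Pi'(\vec x)\leq VY,\qquad|\e|\leq\sqrt5\,V^2. \]
We may assume that $(x_1,x_2,y)$ is primitive. We may also assume that $V<1/2$, since otherwise \eqref{eq:dual} is trivially soluble, and that $\e\neq0$, since otherwise Theorem \ref{t:main} applies. For integer $\vec x',y'$ write $\bxi=\tr\Theta y'-\vec x'$.

Let $x_1x_2\neq0$. The vectors $\bxi$ with $\langle\vec x,\vec x'\rangle=yy'$ satisfy $\langle\vec x,\bxi\rangle=\e y'$ and form a lattice of determinant $|\e|$. In the coordinates $z_j=x_j\xi_j/(V\sqrt{|x_1x_2|})$ the determinant is $D=|\e|/V^2\leq\sqrt5$. Lemma \ref{l:plane} gives a non-zero $\bxi$ with
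\[ |\xi_1\xi_2|\leq V^2,\qquad|y'|\leq\sqrt{|x_1x_2|}/V\leq Y. \]
If $y'$ were zero, $\xi_1$ and $\xi_2$ would be non-zero integers, which is impossible for $V<1$. So \eqref{eq:dual} is soluble.

Let, say, $x_2=0$. If $V^2Y>1/2$, Minkowski's theorem for the body $|y'|\leq Y$, $|\xi_1|+|\xi_2|\leq2V$ gives a solution of \eqref{eq:dual}; here $y'\neq0$ because $2V<1$. If $V^2Y\leq1/2$, then $|x_1|\leq V^2Y^2\leq Y/2$. For $k=1$ or $k=2$ we have $k\|kx_1\theta_2\|\leq2/5$. Then $y'=kx_1$ satisfies $\|y'\theta_1\|\,\|y'\theta_2\|\leq\frac25|\e|<V^2$. This completes the proof that $(1,\sqrt5)$ is admissible.

\section{Proof of Theorems \ref{t:exact} and \ref{t:fields}}

The admissibility statements follow from Theorem \ref{t:main}(i) and Section \ref{sec:two}. It remains to construct counterexamples. We keep the notation $N=Y^n$. For $m\geq2$ the following lemma reduces the task to a single row.

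\begin{lemma} \label{l:rows}
  Let $m\geq2$ and $c>0$. If $N$ is large enough and $V\leq cN^{-1/(m-1)}$, then every vector of $\R^m$ is the first row of a matrix $\Theta$ for which all solutions of \eqref{eq:dual} have $y_2=\ldots=y_n=0$.
\end{lemma}

\begin{proof}
  Choose the other entries independently and uniformly in $[0,1]$. If $(y_2,\ldots,y_n)\neq\vec 0$, then $\tr\Theta\vec y$ is uniformly distributed modulo $\Z^m$. So $\vec y$ gives a solution with probability $O(V^m\ln^{m-1}(1/V))$. There are $O(N\ln^{n-1}N)$ integer vectors with $H(\vec y)\leq N$. The total probability is $O(N^{-1/(m-1)}\ln^{d-2}N)$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
  (a) Let $A>1$, and let $p$ be a large prime. Put $N=p-1$.

  For $m=1$ take $\theta_1=1/p$, and choose the other entries so that $1,\theta_2,\ldots,\theta_n$ are linearly independent over $\mathbb Q$. Then $x=p\leq AN$ gives a solution of \eqref{eq:primal} for every $V$. But $\tr\Theta\vec y\notin\Z$ for each of the finitely many non-zero $\vec y$ with $H(\vec y)\leq N$. So \eqref{eq:dual} is insoluble for small $V$.

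  For $m=2$ fix any positive integer $q$, and let $p>2q^2$. Put $V=\sqrt q/(p+1)$, and complete the row $(1/p,-q/p)$ by Lemma \ref{l:rows}. For large $p$ we have $AVN\geq\sqrt q$, so $\vec x=(q,1)$ gives a solution of \eqref{eq:primal}. On the other hand,
  \[ \|y/p\|\,\|qy/p\|\geq q/p^2>V^2,\qquad0<y<p. \]
  Indeed, by symmetry we may take $y\leq p/2$. If $qy\leq p/2$, the product equals $qy^2/p^2$. Otherwise $y>q$, and $\|qy/p\|\geq1/p$. Hence \eqref{eq:dual} is insoluble.

  (b) Let $A>1/2$ and $B>\gamma_n$. Take $\theta_i=2^{i-1}\delta$ with $0<\delta\leq2^{-n}$. If $N<2$, the relevant vectors $\vec y$ have coordinates $0,\pm1$, and $\|\tr\Theta\vec y\|\geq\delta$ for all the non-zero ones. So \eqref{eq:dual} is insoluble for $V<\delta$. As $N\to2$ and $V\to\delta$ from below,
  \[ \frac{(\theta_1\cdots\theta_n)^{1/n}}{VY^{n-1}}\to2^{\frac{n-1}2-\frac{n-1}n}=\gamma_n. \]
  Also $AN\geq1$ eventually, and then $x=1$ gives a solution of \eqref{eq:primal}.

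  (c) Let $B>1$. Take a large integer $N\geq1/A$, and put $\theta_1=\delta$, $\theta_2=(N+1)\delta$, with $\delta$ small in terms of $N$. For non-zero $\vec y$ with $H(\vec y)\leq N$ we have $y_1+(N+1)y_2\neq0$. So \eqref{eq:dual} is insoluble for $V<\delta$. But $\delta\sqrt{N+1}\leq BV\sqrt N$ if $V$ is close to $\delta$, so $x=1$ gives a solution of \eqref{eq:primal}.

  (d) Let $B>\sqrt5$. For a large integer $k$ put $Q=k^2+k-1$. The polynomial $Qt^2+(2k+1)t+1$ has discriminant $5$. Call its roots $\theta_1$ and $-\theta_2$, so that $|\theta_1+\theta_2|=\sqrt5/Q$. Take $V=(Q+1)^{-1/2}$ and $Y=1/(AV)$. Then $\vec x=(1,1)$ gives a solution of \eqref{eq:primal}.

  Let $0<|y|\leq Y$, and let $\xi_j=y\theta_j-x_j$, where $x_j$ is an integer nearest to $y\theta_j$. If $x_1+x_2=0$, then
  \[ |\xi_1\xi_2|=\frac{|Qx_1^2+(2k+1)x_1y+y^2|}Q\geq\frac1Q>V^2. \]
  Otherwise $|\xi_1+\xi_2|\geq1-\sqrt5\,Y/Q\geq3/4$, so both $|\xi_j|$ are at least $1/4>V$. Hence \eqref{eq:dual} is insoluble.
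\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fields}]
  Identify the hyperplane $z_1+\ldots+z_m=0$ with $\R^{m-1}$ by dropping $z_m$. Under the Minkowski embedding, the algebraic integers of the field with trace zero form a lattice $\Gamma$ in this hyperplane. Its determinant is at most $\sqrt D$, and $\Pi(\vec z)\geq1$ at its non-zero points. Choose $\tau>1$ so that $\tau(\Gamma\oplus\Z)$ has determinant $C$. This lattice has no non-zero point in the compact set
  \[ \Omega=\Big\{(\vec z,t)\ \Big|\ z_1+\ldots+z_m=0,\ \ \Pi(\vec z)\leq1,\ \ |\vec z|_\infty\leq h,\ \ |t|\leq1\Big\}. \]
  So the lattices of determinant $C$ with this property form a non-empty open set.

  Given $N$, define $V$ by $CV^{m-1}N=1$. Then $W=V$ and $X=1$. The lattices
  \[ \Big\{\Big(\frac{y\theta_1-x_1}V,\ldots,\frac{y\theta_{m-1}-x_{m-1}}V,\frac yN\Big)\ \Big|\ x_j,y\in\Z\Big\},\qquad\theta_j\in[0,1], \]
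  become equidistributed in the space of lattices of determinant $C$ as $N\to\infty$. This is the equidistribution of expanding horospheres, see \cite{km}. So for each large $N$ one of them has no non-zero point in $\Omega$.

  Put $\theta_m=-\theta_1-\ldots-\theta_{m-1}$, and complete the row $(\theta_1,\ldots,\theta_m)$ by Lemma \ref{l:rows}. Then $\vec x=(1,\ldots,1)$ gives a solution of \eqref{eq:primal}. Suppose that \eqref{eq:dual} and \eqref{eq:sup} have a common solution $\vec x',\vec y$, and let $\bxi=\tr\Theta\vec y-\vec x'$. Then $\vec y=(y_1,0,\ldots,0)$, so $\xi_1+\ldots+\xi_m$ is an integer of absolute value at most $mhV$. For large $N$ it is zero. Thus $(\bxi/V,y_1/N)$ is a non-zero lattice point in $\Omega$, a contradiction.
\end{proof}

\section{Concerning the remaining cases}

Case (iii) of Theorem \ref{t:main} is false without a bound on $W$. To see this, take $n=1$, $\Theta=(\frac12,\ldots,\frac12)$, $Y=1$ and $V=1/3$. Then \eqref{eq:dual} is insoluble, while for large $m$ we have $X\geq1$, and $\vec x=(1,1,0,\ldots,0)$ gives a solution of \eqref{eq:primal}.

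We have not found all the admissible pairs for $d\geq4$. For $m=2$, $n\geq2$ we know the best $A$, but not the best $B$. For $m\geq3$ we know neither, and Theorem \ref{t:fields} links the problem to lower bounds for discriminants of totally real fields. Finally, for $m=1$, $n\geq3$ our extremal example has $Y^n<2$. It does not exclude a constant larger than $\gamma_n$ when $A\leq1/2$, or when only large $Y$ are considered.

\end{document}
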